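\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\BL{\operatorname{BL}}
\newcommand\BLh{\widehat{\operatorname{BL}}}
\newcommand\OB{\operatorname{BL}_{\mathrm{op}}}
\newcommand\OBh{\widehat{\operatorname{BL}}_{\mathrm{op}}}
\newcommand\p{\mathbf p}
\newcommand\cR{\mathcal R}
\newcommand\fa{\mathfrak a}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fv{\mathfrak v}
\newcommand\fz{\mathfrak z}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\subjclass[2020]{42B37, 43A30, 22D25, 47A63}
\keywords{Brascamp--Lieb inequality, nonabelian groups, Fourier duality}
\title[Nonabelian Fourier duality]{Fourier duality in the Brascamp--Lieb inequality on nonabelian groups}
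\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bennett and Jeong identified the Brascamp--Lieb constants of finitely generated abelian groups with those of their duals, and Bennett and Cowling extended this to all locally compact abelian groups. We remove the assumption of commutativity. On unimodular locally compact groups, the Brascamp--Lieb constant is finite precisely when its Fourier dual is finite and an elementary properness condition holds; this condition cannot be omitted. Under it, the two constants agree up to Beckner's factor whenever the identity component is the product of a vector group and a compact group. In particular they are equal on discrete, compact and totally disconnected groups. For operator-valued inputs the duality is exact for all data. We also extend Lieb's theorem on gaussians to this setting.
\end{abstract}
\maketitle

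\section{Background and results}
Let $G_1,\dots,G_m$ be unimodular groups and let $H$ be a closed unimodular subgroup of $G=G_1\times\cdots\times G_m$. All groups in this paper are locally compact and second countable. We fix Haar measures $\mu_j$ and $\mu$ on $G_j$ and $H$, and write $\pi_j:H\to G_j$ for the coordinate maps and $H^0$ for the identity component of $H$. For $\p\in[1,\infty]^m$, the \emph{Brascamp--Lieb constant} of the datum $(H,\p)$ is the best constant in
\begin{equation}\label{BL}
\Big|\int_H f_1\otimes\cdots\otimes f_m\Big|\le\BL(H,\p)\prod_{j=1}^m\|f_j\|_{L^{p_j}(G_j)},\qquad f_j\in C_c(G_j).
\end{equation}
For abelian groups this constant is essentially unchanged when $H$ is replaced by its annihilator $H^\perp$ and $\p$ by the conjugate exponents $\p'$. This was proved for euclidean spaces by Bennett, Bez, Buschenhenke, Cowling and Flock \cite{BBBCF}, and for finitely generated groups by Bennett and Jeong \cite[Theorem 1.2]{BJ}. The general abelian case, conjectured in \cite{BJ}, is due to Bennett and Cowling. Let $n_j$ be the dimension of the quotient of $G_j^0$ by its largest compact normal subgroup, and normalise Beckner's factor as in \cite{BJ}:
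\[
B_\p=\prod_{j=1}^m\bigg(\frac{p_j^{1/p_j}}{(p_j')^{1/p_j'}}\bigg)^{n_j/2}.
\]
\begin{theorem}[Abelian duality \cite{BC}]\label{abelian}
If the $G_j$ are abelian and the $\pi_j$ are surjective, then $\BL(H,\p)=B_\p\BL(H^\perp,\p')$.
\end{theorem}

Whether a duality of this kind survives for noncommutative groups was left open in \cite[Section 6.2]{BJ}. The constant $\BL(H,\p)$ itself has been determined for finite groups \cite{BJ}, and for compact Lie groups and homogeneous Lie groups by Cowling, Li and Liang \cite{CLL}.

Although $H^\perp$ is no longer available, the dual constant is. For a function $f$ on $G_j$, let $\widehat f$ be the operator on $L^2(G_j)$ with kernel $f(x^{-1}y)$. Put $\|\widehat f\|_q=\tau(|\widehat f|^q)^{1/q}$, where $\tau$ is the Plancherel trace on the group von Neumann algebra and $\|\cdot\|_\infty$ is the operator norm; see \cite{Ku}. A \emph{test function} is a continuous $f$ with $\|\widehat f\|_1+\|\widehat f\|_\infty<\infty$. Let $\cR_H(\mathbf f)$ be the operator on $L^2(H)$ with kernel $(f_1\otimes\cdots\otimes f_m)(x^{-1}y)$. The \emph{dual constant} is the best constant, over test functions, in
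\begin{equation}\label{dual}
\|\cR_H(\mathbf f)\|\le\BLh(H,\p')\prod_{j=1}^m\|\widehat f_j\|_{p_j'}.
\end{equation}
In the abelian case $\cR_H(\mathbf f)$ is a Fourier multiplier whose values are the integrals of $\widehat f_1\otimes\cdots\otimes\widehat f_m$ over the cosets of $H^\perp$, so that $\BLh(H,\p')=\BL(H^\perp,\p')$. For amenable $H$, the left side of \eqref{dual} dominates that of \eqref{BL}.

Call $(H,\p)$ \emph{admissible} if
\[
(\pi_j)_{j\in T}:H\to\prod_{j\in T}G_j\quad\text{is proper whenever}\quad\sum_{j\notin T}\frac1{p_j}<1.
\]
For $T=\emptyset$, properness means that $H$ is compact. Admissibility is an elementary necessary condition for $\BL(H,\p)$ to be finite (Lemma \ref{necessary}). We can now state the main result.

\begin{theorem}\label{main}
Let $(H,\p)$ be any datum.
\begin{itemize}
\item[(i)] $\BL(H,\p)<\infty$ if and only if $(H,\p)$ is admissible and $\BLh(H,\p')<\infty$.
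\item[(ii)] If $(H,\p)$ is admissible and $H^0$ is the direct product of a vector group and a compact group, then
\begin{equation}\label{identity}
\BL(H,\p)=B_\p\,\BLh(H,\p').
\end{equation}
In particular, $\BL(H,\p)=\BLh(H,\p')$ for admissible data with $H^0$ compact.
\end{itemize}
\end{theorem}
The hypothesis on $H^0$ holds for all abelian, compact, discrete and totally disconnected groups. No amenability or finite generation is assumed. Admissibility cannot be dropped from (i), as we show in Section \ref{examples}, but it is often automatic.

\begin{corollary}\label{cor}
Suppose that the $G_j$ are all compact, or that they are all discrete groups whose subgroups of finite exponent are locally finite. Then $\BL(H,\p)=\BLh(H,\p')$ for all $H$ and $\p$.
\end{corollary}
This covers abelian, solvable, linear and torsion-free discrete groups, and so contains \cite[Theorem 1.2]{BJ}.

Behind these statements is a duality that requires neither admissibility nor any condition on $H^0$. For a positive operator $A$, let $A^0$ be its support projection. Define $\OB(H,\p)$ to be the least $M$ for which
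\begin{equation}\label{op}
\int_H\bigotimes_{j=1}^mF_j(\pi_jx)^{1/p_j}\,dx\le M\bigotimes_{j=1}^m\Big(\int_{G_j}F_j\Big)^{1/p_j}
\end{equation}
holds in the operator order. Here the $F_j$ are continuous compactly supported functions with values in the positive semidefinite matrices of any size; size one gives \eqref{BL}. Define $\OBh(H,\p')$ to be the least $M$ for which
\begin{equation}\label{opdual}
\widehat f_j\le\widehat g_j^{\,1/p_j'}\ \text{ for all }j\quad\Longrightarrow\quad\cR_H(\mathbf f)\le M\,I\otimes\bigotimes_{j=1}^mg_j(e)^{1/p_j'}.
\end{equation}
Here $f_j,g_j$ are weakly continuous positive definite functions on $G_j$ with values in the bounded operators on a separable Hilbert space $\mathcal K_j$, and $\widehat g_j$ is bounded. We shall see that the case $\mathcal K_j=\C$ gives \eqref{dual}.

\begin{theorem}\label{opthm}
For every datum, $\OB(H,\p)=\OBh(H,\p')$. This number is finite if and only if $\BL(H,\p)$ is finite, and it equals $\BL(H,\p)$ if $H^0$ is compact.
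\end{theorem}
The proofs also give a finiteness criterion and a gaussian formula for $\BL(H,\p)$ on general groups (Theorem \ref{structure}). We do not determine the ratio $\BL/\BLh$ for general $H^0$; see Section \ref{further}.

\subsection*{Overview of the proofs}
A $TT^*$ argument shows that \eqref{op} and \eqref{opdual} are equivalent. Hence $\OB$ dominates both $\BL$ and $\BLh$, and the task is to bound it in terms of either one. Fubini's theorem and interpolation both remain valid for \eqref{op}, the latter by Ando's method \cite{An} for Lieb's concavity theorem \cite{L73}. We show that these two tools suffice.

The key point is algebraic. If $\sum_{j\in S}1/p_j\ge1$, then H\"older's inequality disposes of the common quotient of the groups $\pi_jH$, $j\in S$. When all such quotients have been removed, admissibility forces what remains to be nilpotent modulo a compact group. Nilpotent and compact groups are then handled by the induction on critical subgroups of \cite{CaLL,BCCT}, in the spirit of \cite{CDKSY,Ch,BJ}. The passage to open subgroups and compact quotients follows \cite{BC,CLL}.

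\subsection*{Structure of the paper}
Section \ref{examples} contains examples, and Section \ref{elementary} the elementary theory of \eqref{op}. In Section \ref{proofs} we deduce Theorem \ref{main}(i), Corollary \ref{cor} and Theorem \ref{opthm} from Theorem \ref{structure}, which is proved in Section \ref{pf}. The identity \eqref{identity} is established in Section \ref{beckner}, and Section \ref{further} records what remains open.

\section{Nonabelian data and their duals: some examples}\label{examples}
\subsection*{Invariant vectors}
Let the $G_j$ be compact, with all measures of mass one, and let $\rho_j$ be an irreducible representation of $G_j$ of dimension $d_j$. If $f_j$ is $d_j$ times its character, then $\widehat f_j$ is a projection of trace $d_j^2$. Corollary \ref{cor} therefore gives
\[
\dim(\rho_1\otimes\cdots\otimes\rho_m)^H\le\BL(H,\p)\prod_jd_j^{\,1-2/p_j}.
\]

\subsection*{Nonamenable groups}
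Take $m=1$, $H=G_1$ and $p_1=1$, so that $\BL=\BLh=1$. By Hulanicki's theorem, a bound $|\int f|\lesssim\|\widehat f\|_\infty$ holds only if $H$ is amenable. This is why the left side of \eqref{dual} is an operator norm and not an integral.

\subsection*{The need for admissibility}
Let $H$ be the diagonal in $\mathrm{SL}_2(\R)\times\mathrm{SL}_2(\R)$ and let $\p=(3,3)$. This datum is not admissible, and $\BL(H,\p)=\infty$. However, the Kunze--Stein inequality \cite{KS}, H\"older's inequality and the Hausdorff--Young inequality \cite{Ku} give
\[
\|\cR_H(\mathbf f)\|\lesssim\|f_1f_2\|_{3/2}\le\|f_1\|_3\|f_2\|_3\le\|\widehat f_1\|_{3/2}\|\widehat f_2\|_{3/2}.
\]
Thus the unqualified equivalence $\BL<\infty\iff\BLh<\infty$ is false for nonabelian groups.

\subsection*{Young's inequality}
For $H=\{x\in\R^3:x_1+x_2+x_3=0\}$, with measure $dx_1dx_2$ and $p_j=3/2$, we have $\OB\ge\BLh=1>B_\p=\BL$. So the last assertion of Theorem \ref{opthm} can fail when $H^0$ is noncompact.

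\section{Structural properties of the operator-valued constant: elementary arguments}\label{elementary}
Write $\theta_j=1/p_j$, $\theta_j'=1-\theta_j$ and $\theta(S)=\sum_{j\in S}\theta_j$. A \emph{field} is a bounded weakly continuous function $F$, with values in the positive operators on a separable Hilbert space, whose weak integral $\int F$ is bounded.

Since $F(x)^0\le(\int F)^0$, a factor with $\theta_j=0$ may always be inserted into a valid inequality \eqref{op}. Taking $F_j$ to be a scalar cutoff with large support, we see that deleting such an index changes neither $\BL$ nor $\OB$. Furthermore, \eqref{op} holds with $M=\OB$ for all fields. To see this when all $\theta_j>0$, apply it to $\eta_jP_jF_jP_j$, with cutoffs $\eta_j\uparrow1$ and finite rank projections $P_j\uparrow I$, and use the operator monotonicity of $t^{\theta_j}$ and Fatou's lemma.

A field on $G_j$ is \emph{covariant} if $F(x)=\rho(x)F(e)\rho(x)^*$ for a continuous unitary representation $\rho$.

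\begin{proposition}\label{TT}
We have $\OBh(H,\p')=\OB(H,\p)$. Moreover, $\BLh(H,\p')$ is the best constant in \eqref{op} over covariant fields of rank one.
\end{proposition}
\begin{proof}
We first check that \eqref{dual} is equivalent to the scalar case of \eqref{opdual}. Given test functions $f_j$, let $f_j^\sharp$ and $f_j^\flat$ have transforms $|\widehat f_j^{\,*}|$ and $|\widehat f_j|$. By polar decomposition, the $2\times2$ matrix function with diagonal $f_j^\sharp,f_j^\flat$ and off-diagonal entries $f_j(x),\overline{f_j(x^{-1})}$ is positive definite. Entrywise tensor products and restriction to $H$ preserve this property, so
\[
\|\cR_H(\mathbf f)\|^2\le\|\cR_H(\mathbf f^\sharp)\|\,\|\cR_H(\mathbf f^\flat)\|.
\]
Hence only positive definite $f_j$ matter in \eqref{dual}. Since $\tau(\widehat g_j)=g_j(e)$, the hypothesis of \eqref{opdual} implies $\|\widehat f_j\|_{p_j'}\le g_j(e)^{\theta_j'}$. Equality holds for $\widehat g_j=\widehat f_j^{\,p_j'}$ or, if $p_j'=\infty$ and $\|\widehat f_j\|_\infty=1$, for $g_j=f_j$. This gives the equivalence.

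Next let $\rho_j$ be a unitary representation on $\mathcal L_j$, let $v_j:\mathcal K_j\to\mathcal L_j$ be bounded, and put
\[
\Phi_j(x)=v_j^*\rho_j(x)^*,\qquad F_j(x)=\Phi_j(x)^*\Phi_j(x),\qquad g_j(x)=v_j^*\rho_j(x)v_j,\qquad\sigma_j=\int F_j.
\]
Every covariant field arises in this way, with $\mathcal K_j=\C$ in the rank one case. By Naimark's theorem, so does every positive definite $g_j$. Regarding $\Phi_j$ as a map $\mathcal L_j\to L^2(G_j;\mathcal K_j)$, we have $\Phi_j^*\Phi_j=\sigma_j$ and $\Phi_j\Phi_j^*=\widehat g_j$. So one of these is bounded if and only if the other is, and we assume that they are. If $\Phi_j=J_j\sigma_j^{1/2}$ is the polar decomposition, then $\widehat g_j^{\,\theta_j'}=J_j\sigma_j^{\theta_j'}J_j^*$.

We drop subscripts to denote tensor products; for example $\sigma^\theta=\bigotimes\sigma_j^{\theta_j}$. Pointwise polar decomposition gives $\Phi(x)=g(e)^{\theta'/2}U(x)F(x)^{\theta/2}$, where $U(x)$ maps the support of $F(x)$ isometrically onto that of $g(e)$. By duality in $L^2(H;\mathcal K)$, the inequality \eqref{op} for these fields is equivalent to
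\begin{equation}\label{bilinear}
\Big|\int_H\langle\Phi(x)\zeta,\psi(x)\rangle\,dx\Big|^2\le M\langle\sigma^\theta\zeta,\zeta\rangle\int_H\langle g(e)^{\theta'}\psi,\psi\rangle
\end{equation}
for all $\zeta$ in the support of $\sigma$ and all $\psi\in C_c(H;\mathcal K)$.

Suppose that \eqref{op} holds for covariant fields. For $y\in G$, replacing $v$ by $\rho(y)v$ turns $\Phi(x)$ into $\Phi(xy)$ and changes neither $\sigma$ nor $g(e)$. Average over $y$ against a probability density $\eta\in C_c(G)$. This bounds $|\langle\Phi\zeta,\Xi\rangle|^2$ by the right side of \eqref{bilinear}, where $\Xi(z)=\int_H\psi(x)\eta(x^{-1}z)\,dx$. Since $\langle\Phi\zeta,\Xi\rangle=\langle\sigma^{\theta/2}\zeta,\sigma^{\theta'/2}J^*\Xi\rangle$, we obtain, for $f_j$ as in \eqref{opdual},
\[
\langle\widehat f\,\Xi,\Xi\rangle\le\langle\widehat g^{\,\theta'}\Xi,\Xi\rangle=\|\sigma^{\theta'/2}J^*\Xi\|^2\le M\int_H\langle g(e)^{\theta'}\psi,\psi\rangle.
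\]
As $\eta$ concentrates at $e$, the left side tends to $\langle\cR_H(\mathbf f)\psi,\psi\rangle$. This proves \eqref{opdual}.

Conversely, assume \eqref{opdual}. As $\sigma_j$ commutes with $\rho_j$, the functions $f_j=v_j^*(\sigma_j+\varepsilon)^{-\theta_j}\rho_j(\cdot)v_j$ are positive definite, and $\widehat f_j=J_j\sigma_j(\sigma_j+\varepsilon)^{-\theta_j}J_j^*\le\widehat g_j^{\,\theta_j'}$. Also
\[
\langle\cR_H(\mathbf f)\psi,\psi\rangle=\Big\|(\sigma+\varepsilon)^{-\theta/2}\int_H\Phi(x)^*\psi(x)\,dx\Big\|^2.
\]
The Cauchy--Schwarz inequality gives \eqref{bilinear} as $\varepsilon\to0$. Neither implication changes the spaces $\mathcal K_j$, so the second assertion of the proposition follows.

It remains to see that covariant fields suffice to compute $\OB$. Given a compactly supported $d\times d$ matrix field $F_j$, multiplication by $y\mapsto F_j(yx)$ on $L^2(G_j;\C^d)$ is a covariant field in $x$, with integral $I\otimes\int F_j$. Applying \eqref{op} to these gives $\int_HF(yx)^\theta dx\le M(\int F)^\theta$ for almost every $y\in G$. We may take $F_j$ scalar when $\theta_j=0$. Now let $y\to e$ and use Fatou's lemma.
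\end{proof}

From now on we also allow arbitrary continuous homomorphisms $\pi_j:H\to G_j$, with kernels $K_j$, and suppress $\p$ when convenient. For such data $\BLh(H)$ means the best constant in \eqref{op} over covariant fields of rank one. If $V\le W$ are closed subgroups with closed images, $\OB(W/V)$ denotes the best constant in \eqref{op} for the maps $W/V\to\pi_jW/\pi_jV$. The coset spaces that we use all carry left invariant measures, which we take to be compatible with the quotient integral formula along chains of subgroups.

\begin{lemma}\label{tools}
\begin{itemize}
\item[(i)] If $U\le V\le W$, then $\OB(W/U)\le\OB(W/V)\OB(V/U)$, and similarly for $\BL$.
\item[(ii)] $\log\OB(W/V)$ is a convex function of $\theta\in[0,1]^m$.
\item[(iii)] Let $\theta=1_J$. If the image of the measure on $W/V$ in $\prod_{j\in J}\pi_jW/\pi_jV$ is at most $M$ times the product measure, then $\OB(W/V)\le M$.
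\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply the inequality for $V/U$ on each fibre, and then that for $W/V$ to the fields $x\mapsto\int_{\pi_jV/\pi_jU}F_j(xy)\,dy$.

For (ii), recall from \cite{KA} that the weighted geometric mean $A\#_tB$ of positive matrices is monotone, homogeneous and jointly concave, and equals $A^{1-t}B^t$ when $A$ and $B$ commute. If $M_\alpha,M_\beta$ are the constants for exponents $\alpha,\beta$, then
\[
\int F^{(1-t)\alpha+t\beta}\le\Big(\int F^\alpha\Big)\#_t\Big(\int F^\beta\Big)\le M_\alpha^{1-t}M_\beta^t\,\sigma^{(1-t)\alpha+t\beta}.
\]
Part (iii) holds because the integrand is positive.
\end{proof}

Call $S\subseteq\{1,\dots,m\}$ \emph{heavy} if $\theta(S)\ge1$.

\begin{lemma}\label{holder}
Let $S$ be heavy. Suppose that $K_j\cap W\subseteq V$ for $j\in S$, that $\pi_jV$ is open in $\pi_jW$ for $j\notin S$, and that either $\theta(S)=1$ or $V$ is open in $W$. Give discrete coset spaces counting measure, and let the bijections $W/V\to\pi_jW/\pi_jV$, $j\in S$, preserve measure. Then $\OB(W/V)\le1$.
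\end{lemma}
\begin{proof}
The vector $\theta$ is a convex combination of vectors $1_J$ with $|J\cap S|\ge1$, where equality holds if $\theta(S)=1$. Lemma \ref{tools}(iii) applies to each of these with $M=1$, and Lemma \ref{tools}(ii) completes the proof.
\end{proof}

In the next lemma $r$ denotes Hirsch rank in (a), dimension in (b) and (c), and the logarithm of the cardinality in (d). We put
\[
\phi(V)=r(V)-\sum_j\theta_j\,r(\pi_jV).
\]
\begin{lemma}\label{induction}
Let the $\pi_j$ be surjective.
\begin{itemize}
\item[(a)] If $H$ is finitely generated, torsion-free and nilpotent, and $\phi(V)\le0$ for all subgroups $V$, then $\OB(H)\le1$ for counting measures.
\item[(b)] If the $\pi_j$ are linear maps of euclidean spaces, and $\phi(V)\le0=\phi(H)$ for all subspaces $V$, then $\OB(H)<\infty$.
\item[(c)] If $H$ is a compact connected Lie group, and $\phi(V)\le\phi(H)$ for all closed connected subgroups $V$, then $\OB(H)\le1$ for probability measures.
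\item[(d)] If $H$ is finite, then $\log\OB(H)\le\max_V\phi(V)$ for counting measures.
\end{itemize}
\end{lemma}
\begin{proof}
Call a subgroup \emph{distinguished} if it is, respectively, isolated (closed under taking roots), a subspace, closed and connected, or arbitrary. Passing to the isolator in (a), or to the identity component in (c), makes a closed subgroup $V$ distinguished without changing $r(V)$ or $r(\pi_jV)$. Given distinguished $U\le W$, a \emph{maximiser} is a subgroup maximising $\phi$ among the distinguished subgroups between $U$ and $W$. We claim the following.
\begin{itemize}
\item In (a) and (d), if $U$ is a maximiser, then $\OB(W/U)\le1$ for counting measures.
\item In (c) and (d), if $W$ is a maximiser, then $\OB(W/U)\le1$ for probability measures.
\item In (b), if both are maximisers, then $\OB(W/U)<\infty$.
\end{itemize}
These give (a)--(c), and (d) follows by applying Lemma \ref{tools}(i) at a maximiser.

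We induct on $r(W)-r(U)$, the case $U=W$ being trivial. Each hypothesis describes a polytope of vectors $\theta\in[0,1]^m$, since $r$ takes finitely many values. By Lemma \ref{tools}(ii) we may assume that $\theta$ is an extreme point. If some maximiser lies strictly between $U$ and $W$, then Lemma \ref{tools}(i) and the inductive hypothesis apply. Assume that none does, and put
\[
s(V)=r(V)-r(U),\qquad s_j(V)=r(\pi_jV)-r(\pi_jU),\qquad V_J=W\cap\bigcap_{j\in J}K_jU.
\]
Then $0\le s_j\le s$, $s_j(V_J)=0$ for $j\in J$, and $s(V_{\{j\}})=s(W)-s_j(W)$.

Suppose that $\theta$ is not a vertex of the cube. By extremality, $\phi(U)=\phi(W)$, exactly one $\theta_i$ lies in $(0,1)$, and $s_i(W)>0$. As $\theta_is_i(W)<s(W)$, there is a $j$ with $\theta_j=1$ and $s_j(W)>0$. For $V=V_{\{j\}}$ we have
\[
0\ge\phi(V)-\phi(W)=\sum_{k\ne j}\theta_k\big(s_k(W)-s_k(V)\big)\ge0.
\]
Thus $\phi(V)=\phi(W)$ and $0<s_i(W)=s_i(V)\le s(V)<s(W)$. This yields an intermediate maximiser, contrary to assumption.

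Hence $\theta=1_J$ for some $J$, and $\phi(V_J)-\phi(U)=s(V_J)$. The image of the map $W/U\to\prod_{j\in J}\pi_jW/\pi_jU$ is the orbit $W/V_J$. If $U$ is a maximiser then $s(V_J)=0$, so in (a), (b) and (d) the map is injective. If $W$ is a maximiser then $s(W)-s(V_J)\ge\sum_{j\in J}s_j(W)$, so in (b), (c) and (d) it is surjective. In (c) and (d) it then preserves the invariant probability measures. In every case Lemma \ref{tools}(iii) proves the claim.
\end{proof}

\section{Proofs of Theorems \ref{main}(i) and \ref{opthm}}\label{proofs}
Both $\BL$ and $\BLh$ control sets of small growth. The relevant condition is that, for some fixed $a\ge0$,
\begin{equation}\label{T}
\mu(E)\le M\bigg(\frac{\mu(E^5)}{\mu(E)}\bigg)^{a}\prod_{\theta_j>0}\mu_j\big(\pi_j(E^2)\big)^{\theta_j}
\end{equation}
for all compact symmetric neighbourhoods $E$ of the identity in $H$.

Suppose that the $\pi_j$ are open. Let $O$ be an open subgroup of $H$, and $U$ a compact normal subgroup of $O$ with $O/U$ a Lie group. Differentiating the maps $O/U\to\pi_jO/\pi_jU$ gives a euclidean datum, possibly of dimension zero. Here and below, quotients by compact groups carry the image measures, and Lie algebras carry the Lebesgue measures that match Haar measure at the identity. We call this a \emph{tangent datum} if it satisfies the scaling condition $\dim O/U=\sum_j\theta_j\dim\pi_jO/\pi_jU$.

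\begin{theorem}\label{structure}
Suppose that all $\theta_j>0$, that the $\pi_j$ are open, and that the datum is admissible and satisfies \eqref{T}. Then $\OB(H)<\infty$, and $\OB(H)\le M$ if $H^0$ is compact. Furthermore, $\BL(H)$ is the supremum of the Brascamp--Lieb constants of the tangent data.
\end{theorem}
By Lieb's theorem \cite{L90}, the constant of each tangent datum is computed by centred gaussians. When $H^0$ is compact, Theorem \ref{structure} and its proof give
\[
\BL(H)=\sup_U\mu(U)\prod_j\mu_j(\pi_jU)^{-\theta_j},
\]
the supremum being over compact open subgroups. This extends the formulae in \cite{Ch,BJ,BC,CLL}. We defer the proof of Theorem \ref{structure} to Section \ref{pf}. The next lemma shows that its hypotheses are necessary.

\begin{lemma}\label{necessary}
If $\BL(H,\p)<\infty$, then $(H,\p)$ is admissible. If $M=\min\{\BL(H,\p),\BLh(H,\p')\}$ is finite, then \eqref{T} holds with $a=m$, and $\pi_j$ is open whenever $\theta_j>0$.
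\end{lemma}
\begin{proof}
By \eqref{BL}, $\mu(E)\le\BL(H,\p)\prod_{\theta_j>0}\mu_j(\pi_jE)^{\theta_j}$ for compact $E$, and this contains \eqref{T}. Suppose that $(\pi_j)_{j\in T}$ is not proper. Then a compact neighbourhood has infinitely many disjoint left translates whose images under $\pi_j$, $j\in T$, stay in fixed compact sets. If $\BL(H,\p)<\infty$, taking $E$ to be the union of $k$ of these gives $k\lesssim k^{\theta(T^c)}$. Hence $\theta(T^c)\ge1$.

Now suppose that $\BLh(H,\p')<\infty$, and let $k=\mu(E^5)/\mu(E)$. Following Ruzsa's covering argument, choose a maximal $X\subseteq E^4$ with the sets $xE$, $x\in X$, disjoint. Then $|X|\le k$ and $E^4\subseteq XE^2$. For a compact neighbourhood $\Omega_j$ of $e$ in $G_j$, put
\[
A_j=\pi_j(E^4)\Omega_j,\qquad Y_j=\pi_j(E^2)\Omega_j,\qquad f_j=\mu_j(Y_j)^{-1}\,1_{A_j}*1_{Y_j^{-1}}.
\]
Then $\mu_j(A_j)\le k\mu_j(Y_j)$. Hence $\|\widehat f_j\|_\infty\le\|f_j\|_1\le k\mu_j(Y_j)$, while $\|\widehat f_j\|_1\le k^{1/2}$ by Plancherel's theorem. It follows that $\|\widehat f_j\|_{p_j'}\le k\mu_j(Y_j)^{\theta_j}$. Since $f_j=1$ on $\pi_j(E^2)$, testing on $1_E$ gives $\|\cR_H(\mathbf f)\|\ge\mu(E)$. Shrinking the $\Omega_j$ yields \eqref{T}.

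Finally, if $\theta_j>0$ then \eqref{T} shows that $\pi_jH$ has positive measure. It is therefore an open subgroup, and $\pi_j$ is open by the open mapping theorem.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main}(i) and \ref{opthm}]
Proposition \ref{TT} gives $\max\{\BL,\BLh\}\le\OB=\OBh$. If the datum is not admissible, then $\BL=\OB=\infty$ by Lemma \ref{necessary}. Suppose that it is admissible and that $\min\{\BL,\BLh\}<\infty$. After deleting the indices with $\theta_j=0$, Lemma \ref{necessary} and Theorem \ref{structure} show that $\OB<\infty$. They also show that $\OB\le\min\{\BL,\BLh\}$ if $H^0$ is compact, in which case all four constants are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the preceding proof it suffices to show that $\BLh<\infty$ implies admissibility, which is trivial for compact groups. In the discrete case, suppose that $\theta(T^c)<1$ and that $K=\bigcap_{j\in T}K_j$ is infinite. If $K$ has finite exponent then it is locally finite, and so has arbitrarily large finite subgroups $E$. Otherwise it contains arbitrarily large sets $E=\{x^k:|k|\le l\}$. In either case \eqref{T} gives $|E|\lesssim|E|^{\theta(T^c)}$, a contradiction.
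\end{proof}

\section{Proof of Theorem \ref{structure}}\label{pf}
We may assume that the $\pi_j$ are surjective. The hypotheses of the theorem pass, with the same $M$ and $a$, to open subgroups and to quotients by compact normal subgroups. A group $W$ is \emph{almost connected} if $W/W^0$ is compact. We use three standard facts.
\begin{itemize}
\item[(F1)] An almost connected group has a largest compact normal subgroup, and has arbitrarily small compact normal subgroups with Lie quotient \cite{MZ}.
\item[(F2)] A closed solvable subgroup of an almost connected group is compactly generated \cite{HN}.
\item[(F3)] A compactly generated nilpotent group $N$ has a largest compact subgroup $P$. The quotient $N/P$ is a closed cocompact subgroup of a simply connected nilpotent Lie group, its Mal'cev completion, to which its automorphisms extend uniquely. A closed subgroup $V$ of a simply connected nilpotent Lie group is cocompact in the connected subgroup with Lie algebra $\widetilde\fv=\operatorname{span}\log V$. The group $V/V^0$ is finitely generated and torsion-free, of rank $\dim\widetilde\fv-\dim V$. See \cite[Section 1]{Lo} and \cite[Chapter II]{Ra}.
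\end{itemize}

List the heavy sets as $S_1,\dots,S_s$, and put $K_S=\prod_{j\in S}K_j$. Let $C_*$ be the product of the normal subgroups $\bigcap_{j\in T}K_j$ over all $T$ with $\theta(T^c)<1$. It is compact by admissibility.

\begin{lemma}\label{commutator}
If $R\supseteq C_*$ is a closed normal subgroup of $H$, then $\big(\bigcap_i\overline{K_{S_i}R}\big)/R$ is nilpotent.
\end{lemma}
\begin{proof}
If $s=0$ then $C_*=H$. Otherwise it suffices, by continuity, to show that
\begin{equation}\label{comm}
[\dots[[K_{S_1},K_{S_2}],K_{S_3}],\dots,K_{S_s}]\subseteq C_*.
\end{equation}
For normal subgroups we have $[XY,Z]=[X,Z][Y,Z]$ and $[X,Y]=[Y,X]\subseteq X\cap Y$. So the left side of \eqref{comm} lies in the product of the groups $K_{j_1}\cap\cdots\cap K_{j_s}$ with $j_i\in S_i$. The set $T=\{j_1,\dots,j_s\}$ meets every heavy set, so $T^c$ is not heavy.
\end{proof}

Call a group $L$ \emph{basic} if it has an almost connected open normal subgroup $W$ such that $L/W$ is finitely generated, torsion-free and nilpotent. Open subgroups of basic groups are basic.

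\begin{lemma}\label{localise}
We have $\OB(H)\le\sup_L\OB(L)$, where $L$ runs over the basic open subgroups of $H$. The same holds for $\BL$ and for $\BLh$.
\end{lemma}
\begin{proof}
Fix a compact set $E\subseteq H$ and let $R=C_*H^0$. The group $H/R$ is totally disconnected. Let $N$ be its nilpotent normal subgroup from Lemma \ref{commutator}, let $\Sigma$ be the image of $E^{-1}E$, and let $U$ be a compact open subgroup of $H/R$.

The group $N'$ generated by $U\cap N$ and the $U$-conjugates of $\Sigma\cap N$ is open in $N$, compactly generated and normalised by $U$. By (F3), its quotient by its largest compact subgroup $P$ is discrete, finitely generated and torsion-free. An open subgroup $U'$ of $U$ therefore acts trivially on $N'/P$. Then $PU'$ is a compact open normal subgroup of $N'U'$, with quotient $N'/P$. So the preimage $L'$ of $N'U'$ in $H$ is basic and open.

As a compact open subgroup $U''$ of $H/R$ shrinks, the compact sets $\Sigma\cap\bigcap_i(K_{S_i}R/R)U''$ decrease to $\Sigma\cap N$. They eventually lie in the open set $N'U'$. Hence there is an open subgroup $V$ of $H$ such that $O=\bigcap_iK_{S_i}V$ satisfies
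\[
E^{-1}E\cap O\subseteq L:=L'\cap O.
\]
Intersecting with the groups $K_{S_i}V$ one at a time, Lemmas \ref{holder} and \ref{tools}(i) give $\OB(H/O)\le1$. For $x\in E$ we have $E\cap xO\subseteq xL$, and so
\[
\int_{E\cap xO}\bigotimes_j(F_j\circ\pi_j)^{\theta_j}\le\OB(L)\bigotimes_j\Big(\int_{\pi_j(xO)}F_j\Big)^{\theta_j}.
\]
Sum over the cosets, use $\OB(H/O)\le1$, and let $E$ exhaust $H$. If the $F_j$ are scalar, or covariant of rank one, then so are their left translates restricted to $\pi_jL$. In those cases $\OB(L)$ may be replaced by $\BL(L)$ or $\BLh(L)$.
\end{proof}

\begin{lemma}\label{lie}
Let $L$ be a basic Lie group with no nontrivial compact normal subgroup, satisfying the hypotheses of Theorem \ref{structure}. Then the euclidean datum $(d\pi_j)$ on its Lie algebra $\fl$ satisfies
\[
\phi(\fl)=0,\qquad\OB(L)\le\OB(\fl)<\infty,\qquad\BL(L)\le\BL(\fl).
\]
If $L^0$ is abelian, then also $\OB(L/L^0)\le1$ for counting measures, and each $\pi_jL^0$ is a vector group.
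\end{lemma}
\begin{proof}
We take $H=L$, so that $C_*$ is trivial. Put $K_S'=K_SL^0$ if $L^0$ is abelian, and $K_S'=\overline{K_S}$ otherwise. Define
\[
N_0=L,\qquad N_i=N_{i-1}\cap K'_{S_i},\qquad N=N_s,
\]
with Lie algebras $\fn_i$ and $\fn$. The group $N$ is nilpotent. In the second case this is Lemma \ref{commutator}. In the first, that lemma shows that $N/L^0$ is nilpotent, and the $s$-fold commutator $[\dots[L^0,N],\dots,N]$ lies in $[\dots[L^0,K_{S_1}],\dots,K_{S_s}]$, which is trivial by \eqref{comm}.

Since $L$ is basic, (F2) shows that $N$ is compactly generated. Its largest compact subgroup is normal in $L$, hence trivial. Let $\widetilde N$ be its Mal'cev completion, with Lie algebra $\widetilde\fn\supseteq\fn$. The group $L$ acts continuously on $\widetilde\fn$ and preserves the ideals $\fa_j=\operatorname{span}\log(K_j\cap N)$.

\emph{Step 1: large scales.} We claim that
\begin{equation}\label{psi}
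\psi(\fv):=\dim\fv-\sum_j\theta_j\dim\big(\fv/(\fv\cap\fa_j)\big)\le0\qquad\text{for all subspaces }\fv\subseteq\widetilde\fn.
\end{equation}
We use a slope argument of Harder--Narasimhan type to move any violation into the centre. Suppose that $\delta=\max_{\fv\ne0}\psi(\fv)/\dim\fv$ is positive, and call $\fv$ \emph{extremal} if $\psi(\fv)=\delta\dim\fv$. Since $\psi$ is supermodular, sums of extremal subspaces are extremal. If a linear map $\Lambda$ preserves each $\fa_j$, then
\[
\psi(\fv)\le\psi(\fv\cap\ker\Lambda)+\psi(\Lambda\fv),
\]
so $\Lambda\fv$ is extremal whenever $\fv$ is. Taking $\Lambda=\operatorname{ad}X$ and summing over $X$, we see that $[\widetilde\fn,\fv]$ is extremal whenever $\fv$ is. By nilpotency there is a nonzero central extremal subspace. Let $\fz$ be the largest one; it is $L$-invariant.

Let $\fz_t$ be the ball of radius $t\ge1$ in $\fz$, and write $P(Q,t)=N\cap Q\exp\fz_t$ for compact $Q\subseteq\widetilde N$. Fix a compact symmetric $Q\ni e$ with $\widetilde N=NQ$, and a compact symmetric neighbourhood $\Omega$ of $e$ in $L$. Put $E=\Omega P(Q,t)\Omega$. A sufficiently separated net in $\fz_t$ produces $\gtrsim t^{\dim\fz}$ points $x\in P(Q,t)$ with the sets $x\Omega$ disjoint, so $\mu(E)\gtrsim t^{\dim\fz}$.

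As $\fz$ is central and $L$-invariant, $E^5\subseteq P(Q',bt)\Omega^{10}$ with $Q'$ and $b$ independent of $t$. Covering $\fz_{bt}$ by unit balls, we cover $P(Q',bt)$ by $O(t^{\dim\fz})$ left translates of a fixed compact subset of $N$. Now let $d_j=\dim(\fz/(\fz\cap\fa_j))$, and cover $\fz_{bt}$ instead by $O(t^{d_j})$ translates of $\fz_1+(\fz\cap\fa_j)$. Since $K_j\cap N$ is cocompact in $\exp\fa_j$, this covers $\pi_jP(Q',bt)$ by $O(t^{d_j})$ left translates of a fixed compact set. Thus
\[
\mu(E^5)\lesssim t^{\dim\fz},\qquad\mu_j(\pi_j(E^2))\lesssim t^{d_j}.
\]
Letting $t\to\infty$ in \eqref{T} gives $\psi(\fz)\le0$. This contradiction proves \eqref{psi}.

\emph{Step 2: small scales.} Applying \eqref{T} to small balls gives $\phi(\fl)\ge0$. For $j\in S_i$, the map $\fn_{i-1}/\fn_i\to d\pi_j\fn_{i-1}/d\pi_j\fn_i$ is bijective. Also $\fn\cap\ker d\pi_j\subseteq\fa_j$. Therefore
\[
0\le\phi(\fl)\le\phi(\fn_1)\le\cdots\le\phi(\fn)\le\psi(\fn)\le0.
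\]
Equality holds throughout. As all $\theta_j>0$, we conclude that
\begin{itemize}
\item for each $i$, either $\theta(S_i)=1$ or $\fn_i=\fn_{i-1}$;
\item $d\pi_j\fn_i=d\pi_j\fn_{i-1}$ whenever $j\notin S_i$;
\item $\fn\cap\ker d\pi_j=\fn\cap\fa_j$ for all $j$.
\end{itemize}

\emph{Step 3: factorisation.} By induction on $i$, the group $\pi_jN_i$ is closed. Indeed, if $j\in S_i$ then $N_i$ contains $K_j\cap N_{i-1}$, and if $j\notin S_i$ then $\pi_jN_i$ is open in $\pi_jN_{i-1}$. So Lemma \ref{holder} gives $\OB(N_{i-1}/N_i)\le1$, with the measures specified there.

Next, $\pi_jN^0$ is the identity component of $\pi_jN$. If $N^0\le V\le N$, then by (F3) the ranks of $V/N^0$ and of $\pi_jV/\pi_jN^0\cong V(K_j\cap N)/N^0(K_j\cap N)$ are
\[
\dim\widetilde\fv-\dim\fn\qquad\text{and}\qquad\dim(\widetilde\fv+\fa_j)-\dim(\fn+\fa_j).
\]
Hence $\phi(V/N^0)=\psi(\widetilde\fv)-\psi(\fn)\le0$, and $\OB(N/N^0)\le1$ by Lemma \ref{induction}(a).

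The group $K_j\cap N^0=\exp(\fn\cap\fa_j)$ is connected, so $N^0$ and $\pi_jN^0$ are simply connected nilpotent groups. If $L^0$ is abelian then $N^0=L^0$, and the last assertion of the lemma is proved. In general, exponential coordinates identify the datum on $N^0$ with the euclidean datum on $\fn$. On subspaces of $\fn$ we have $\phi=\psi$, so Lemmas \ref{tools}(i) and \ref{induction}(b) give
\[
\OB(L)\le\OB(\fn)<\infty,\qquad\BL(L)\le\BL(\fn).
\]

It remains to show that $\OB(\fn_{i-1})=\OB(\fn_i)$, and likewise for $\BL$. We may assume that $\fn_{i-1}=\fn_i\oplus\mathfrak y$ with $\mathfrak y\ne0$, so that $\theta(S_i)=1$. Lemmas \ref{tools}(i) and \ref{holder} give the inequality $\le$. For the reverse, take inputs $F_j$ on $d\pi_j\fn_i$ and a probability density $\eta\in C_c(\mathfrak y)$. For $j\in S_i$, extend $F_j$ by $x+d\pi_jy\mapsto F_j(x)\eta(y)$, and leave the other inputs unchanged. Now let $\eta$ concentrate at $0$.
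\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $L$ be a basic open subgroup of $H$, with $W$ as in the definition. The largest compact normal subgroup $C$ of $W$ is also that of $L$, and Lemma \ref{lie} applies to $L/C$. Let $\fl$ be the Lie algebra of $L/C$ and $n$ its dimension.

We first show that the resulting euclidean datum depends on $L$ only through its measures. The group $C\cap H^0$ is the largest compact normal subgroup $C_0$ of $H^0$, so $\fl$ is the Lie algebra of $H^0/C_0$. The kernel of $d\pi_j$ is the Lie algebra of $(H^0\cap K_jC)/C_0$. Suppose that $C_1,C_2$ come from two basic open subgroups. Then $(W_1\cap W_2)/(C_1\cap C_2)$ is a Lie group, so $H^0(C_1\cap C_2)$ is open. It is basic, with largest compact normal subgroup $C_1\cap C_2$. Its kernels are contained in those for $C_1$ and in those for $C_2$. Since $\phi(\fl)=0$ in all three cases, the kernels coincide.

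Fix a ball $B\subseteq\fl$ centred at $0$. It follows that
\[
\OB(\fl)=\kappa\beta,\qquad\text{where}\quad\beta=|B|\prod_j|d\pi_jB|^{-\theta_j}
\]
and $\kappa<\infty$ is independent of $L$. If $H^0$ is compact, then $n=0$ and $\kappa=1$.

Now give $C$ and $\pi_jC$ their Haar probability measures $\nu$ and $\nu_j$. For an open subgroup $U$ of $C$, put
\[
\gamma(U)=\nu(U)\prod_j\nu_j(\pi_jU)^{-\theta_j},\qquad\gamma=\sup_U\gamma(U).
\]
We claim that
\begin{equation}\label{gamma}
\OB(C)\le\gamma\qquad\text{and}\qquad\gamma\beta\le5^{an}2^nM.
\end{equation}
Let $C'$ run over small compact normal subgroups of $W$ with Lie quotient. Each $U$ contains some $C'$, and continuous functions on $\pi_jC$ are uniform limits of their averages over $\pi_jC'$. In proving \eqref{gamma} we may therefore assume that $W$ is a Lie group.

Let $V\le C$ be closed and connected, and let $B_V$ be an $\operatorname{Ad}V$-invariant ball in the Lie algebra of $W$. For $E=V\exp(\varepsilon B_V)$ we have
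\[
\mu(E^5)\asymp\mu(E)\asymp\varepsilon^{\dim W-\dim V},\qquad\mu_j(\pi_j(E^2))\asymp\varepsilon^{\dim\pi_jW-\dim\pi_jV}.
\]
So \eqref{T} and $\phi(\fl)=0$ give, with $r=\dim$,
\begin{equation}\label{codim}
\phi(V)\le\phi(W)=\phi(C^0).
\end{equation}
Lemma \ref{induction}(c) for $C^0$ and Lemma \ref{induction}(d) for $C/C^0$ now yield $\OB(C)\le\gamma$.

The group $W/C^0$ has Lie algebra $\fl$, and its identity component centralises the finite group $C/C^0$. Let $E$ be the preimage of $(U/C^0)\exp(\varepsilon B)$. As $\varepsilon\to0$,
\[
\mu(E^k)\sim\nu(U)\,|k\varepsilon B|,\qquad\mu_j(\pi_j(E^2))\sim\nu_j(\pi_jU)\,|2\varepsilon\,d\pi_jB|.
\]
Inserting these into \eqref{T} completes the proof of \eqref{gamma}.

Consequently $\OB(L)\le\OB(C)\OB(\fl)\le5^{an}2^n\kappa M$, and Lemma \ref{localise} gives the assertions about $\OB(H)$.

In the same way $\BL(L)\le\gamma\BL(\fl)$. The pair $(UW^0,U)$, formed in a Lie quotient as above and pulled back to $H$, gives a tangent datum. This datum is $\fl$ with its measures multiplied by $\nu(U)$ and $\nu_j(\pi_jU)$, so its constant is $\gamma(U)\BL(\fl)$. By Lemma \ref{localise}, $\BL(H)$ is at most the supremum over these tangent data. Conversely, given compactly supported continuous inputs $h_j\ge0$ for any tangent datum, test \eqref{BL} on the functions $h_j(\varepsilon^{-1}\log(\cdot))$, pulled back to $\pi_jO$ and extended by zero. By the scaling condition, letting $\varepsilon\to0$ shows that the constant of that datum is at most $\BL(H)$. This finishes the proof, and shows that
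\begin{equation}\label{formula}
\BL(H)=\sup_L\gamma\BL(\fl).\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}\label{beckner}
By part (i) we may assume that both constants are finite. We set aside the indices with $\theta_j=0$, which contribute nothing to $B_\p$, and keep the notation of the last proof. Now $H^0=\R^n\times C_0$. The subgroup $O=CH^0$ is open in $L$, and $O/C\cong\R^n$ is the identity component of $L/C$. By Lemma \ref{lie}, $\OB(L/O)\le1$ and $\pi_jO/\pi_jC$ is a vector group, necessarily of dimension $n_j$.

We first prove that $\BL(H,\p)\le B_\p\BLh(H,\p')$. Let $(O',U)$ be one of the pairs $(UW^0,U)$ leading to \eqref{formula}. The groups $O'/U$ and $\pi_jO'/\pi_jU$ are connected finite covers of $\R^n$ and $\R^{n_j}$, and so are vector groups. Let $f_j$ be a centred gaussian on $\pi_jO'/\pi_jU$, pulled back and extended by zero to $G_j$. These operations preserve convolution, involution and the value at $e$, and hence the norms of the Fourier transform. By the usual gaussian computation,
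\[
\prod_j\|\widehat f_j\|_{p_j'}=B_\p\prod_j\|f_j\|_{p_j}.
\]
For the indices set aside, take $f_j(x)=\int\xi_j(x^{-1}y)\xi_j(y)\,dy$, with $0\le\xi_j\in C_c(G_j)$ and $\|\xi_j\|_2=1$, so that $\|\widehat f_j\|_1=1$. Since $O'$ is amenable, Reiter's property lets us choose $\xi_j$ so that $f_j\circ\pi_j\to1$ locally uniformly on $O'$. Amenability and positivity also give $\|\cR_H(\mathbf f)\|\ge\int_{O'}f_1\otimes\cdots\otimes f_m$. By Lieb's theorem \cite{L90} we obtain $B_\p\BLh(H,\p')\ge\gamma(U)\BL(\fl)$, and \eqref{formula} gives the required inequality.

For the converse, deleting the indices with $\theta_j=0$ does not decrease $\BLh$. Summing over cosets as in Lemma \ref{localise} gives $\BLh(L)\le\OB(L/O)\BLh(O)\le\BLh(O)$. By that lemma and \eqref{formula}, it suffices to show that
\begin{equation}\label{last}
B_\p\BLh(O)\le\gamma\BL(\fl).
\end{equation}

Let $F_j=\rho_j(\cdot)v_jv_j^*\rho_j(\cdot)^*$ be covariant fields of rank one. Replace $v_j$ by $\rho_j(\eta_j)v_j$, where $\eta_j\in C_c(\pi_jO)$ is a probability density supported near $e$ and invariant under $\pi_jC'$. The new field is dominated by $\int\eta_j(y)F_j(\cdot\,y)\,dy$. Hence its integral is at most $\int F_j$, and its integral over any closed abelian subgroup is bounded. By Fatou's lemma it is enough to treat such fields, and so we may assume that $O$ is a Lie group.

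Then $O^0=\R^n\times C^0$. Let $Z$ be the connected centre of $C^0$, so that $A=\R^n\times Z$ is the connected centre of $O^0$. We have $O=CA$ and $C\cap A=Z$. Since the Lie algebras are reductive, $\pi_jA$ and $\pi_jZ$ are the connected centres of $\pi_jO^0$ and $\pi_jC^0$; in particular they are closed. The quotient of $\pi_jA$ by $\pi_jA\cap\pi_jC$ is the vector group $\pi_jO/\pi_jC$. So this intersection is connected, and equals $\pi_jZ$. Thus the datum on $O/A$ is that on $C/Z$, and the datum on $A/Z$ is $\fl$.

Give all compact groups probability measures. Integrating first over the cosets of $A$, and then using \eqref{gamma}, we get
\[
\BLh(O)\le\OB(C/Z)\BLh(A)\le\OB(C)\BLh(A)\le\gamma\BLh(A).
\]
By admissibility the map $A\to\prod_j\pi_jA$ is proper. Theorem \ref{abelian} and Proposition \ref{TT}, applied to its image, give
\[
B_\p\BLh(A)=\BL(A)\le\BL(Z)\BL(\fl).
\]
Finally, let $D=[C^0,C^0]$. For a subtorus $V$ of $Z$, \eqref{codim} gives
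\[
\phi(V)+\phi(D)=\phi(VD)\le\phi(C^0)=\phi(Z)+\phi(D).
\]
Hence $\BL(Z)\le1$ by Lemma \ref{induction}(c), and \eqref{last} follows.\qed

\section{Further questions and remarks}\label{further}
\subsection{The exact factor for general connected groups}
For groups such as the real Heisenberg group or $\mathrm{SL}_2(\R)$, our results give the equivalence of finiteness for admissible data, the value of $\BL$, and the exact operator-valued duality. They do not give the ratio of the scalar constants. It is natural to ask whether \eqref{identity} holds for all admissible data, with $n_j$ now the codimension of a maximal compact subgroup of $G_j^0$. We have neither proved nor disproved this. The question is closely related to the recent sharp noncommutative Hausdorff--Young inequalities of Qiu and Xiong \cite{QX} and of Wu and Yang \cite{WY}, and to the quantum Young inequality of \cite{QY}. The last example of Section \ref{examples} shows that passing to $\OB$ can lose such factors.

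\subsection{Admissibility on amenable groups}
The failure of unqualified duality on $\mathrm{SL}_2(\R)$ comes from the Kunze--Stein phenomenon. We do not know whether $\BLh(H,\p')<\infty$ implies admissibility for every amenable $H$. By the proof of Corollary \ref{cor}, a discrete counterexample would contain an infinite amenable group of finite exponent whose finite subgroups have bounded order.

\end{document}
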